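\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Hohenberg--Kohn theorem for semirelativistic molecules]{On the Hohenberg--Kohn Theorem and Analyticity of Densities for Semirelativistic Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

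\begin{abstract}
This article deals with $N$ electrons with kinetic energy $\sqrt{1-\Delta}$ and Coulomb repulsion. We prove the Hohenberg--Kohn theorem for this model: if a subcritical external potential is locally bounded on a connected open set of full measure, then a ground state density determines it, up to a constant, among all subcritical form bounded potentials. There is no restriction on $N$ or on the strength of the repulsion. The proof rests on a unique continuation theorem for the one-particle density matrix. We also prove that, for molecules with nuclear charges up to and including the critical one, all eigenfunctions are real analytic away from the collisions, and their densities are real analytic away from the nuclei. Both results come from deforming all electrons by one diffeomorphism, a method developed for semirelativistic molecules in \cite{AOZ}.
\end{abstract}
\maketitle
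\tableofcontents

Density functional theory replaces the wave function of $N$ electrons by their density, which is a function of only three variables. It is based on the statement of Hohenberg and Kohn \cite{HK} that the ground state density determines the external potential, and hence the whole Hamiltonian. For molecules containing heavy atoms, relativistic effects have to be included. Relativistic versions of the theory have been used since the 1970s \cite{RC,MV}, on the basis of formal arguments.

The simplest relativistic model with a well-defined many-body ground state problem is the semirelativistic, or Chandrasekhar, Hamiltonian. In this model each electron has the kinetic energy $\sqrt{1-\Delta}$. To our knowledge, the Hohenberg--Kohn theorem has not been proven for it when the electrons interact, even for bounded potentials. This is the main problem that we solve here.

As Lieb pointed out \cite{Lieb}, the argument of Hohenberg and Kohn needs a unique continuation property: one wants to divide by the ground state, so it should not vanish on a set of positive measure. In the non-relativistic case, Garrigue \cite{Ga1,Ga2} proved this for potentials in $L^p_{\rm loc}(\R^3)$, $p>2$. We refer to \cite{Lam,LLS} for further discussion, and to the recent works \cite{Cor} on non-interacting systems and \cite{Csi} on the Pauli--Fierz Hamiltonian. For \emph{one} particle with a fractional or semirelativistic kinetic energy, unique continuation is known from the works of Fall and Felli \cite{FF} and R\"uland \cite{Ru}, which use the extension of Caffarelli and Silvestre \cite{CS}.

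These results do not apply to several semirelativistic electrons, for two reasons. The first one is that $\sum_j\sqrt{1-\Delta_j}$ is neither local nor a function of the Laplacian on $\R^{3N}$. The second one is that the Coulomb repulsion scales like the kinetic energy, so it does not become negligible at small distances.

The same two features have limited the regularity theory. For non-relativistic molecules, the density of an eigenfunction is real analytic away from the nuclei \cite{FHHS}. Jecko \cite{Je} gave a second proof, based on the distortions of Hunziker \cite{Hu}, and density matrices were treated in \cite{HS,JN}. In the semirelativistic case, Fournais and S{\o}rensen \cite{FS} proved that the density is $C^\infty$ away from the nuclei, for subcritical charges. Analyticity was obtained in \cite{DFSS} for one electron and for Hartree--Fock and multiconfiguration orbitals. As far as we know, it has remained open for the many-body operator. We settle this question as well.

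Our starting point is the work of Anapolitanos, Olivieri and Zalczer on isomerizations \cite[Section~3]{AOZ}. In order to differentiate the energy with respect to the nuclear positions, they apply one diffeomorphism of $\R^3$ to all electrons, as in \cite{Hu}. They show that the deformed Coulomb and semirelativistic terms are smooth families of quadratic forms, so that $H^{1/2}$ regularity of the state suffices. They then differentiate a trial energy which touches the true one from above. We keep the nuclei fixed and use these ideas to study the state near a point of space. With complex deformation parameters, they give analyticity. With local dilations, they give a monotonicity formula of Almgren type \cite{GL}, in which the repulsion between the electrons has a favorable sign.

Section~\ref{sec:model} contains the statements and reduces the main theorem to one local proposition. The deformations are studied in Section~\ref{sec:ana}, and the proposition is proven in Section~\ref{sec:mono}.

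\section{Model and main results}\label{sec:model}

\subsection{The semirelativistic Hamiltonian}

We fix $N\geq2$ and $\alpha>0$, and set $T:=\sqrt{1-\Delta}$. The rest mass is not subtracted, which only shifts the energy. On $\cH:=\bigotimes_{j=1}^NL^2(\R^3;\C^2)$ we consider
\[
H(v):=\sum_{j=1}^N\big(T_j+v(x_j)\big)+W,\qquad W:=\sum_{i<j}\frac{\alpha}{|x_i-x_j|}.
\]
Scalar products are antilinear in the first argument, and expressions such as $\langle\varphi,H\psi\rangle$ denote quadratic forms. We use the following conditions on the real function $v\in L^2_{\rm loc}(\R^3)$.

\begin{condition}\textbf{(Form)} There are $\varepsilon_0\geq0$ and $C>0$ such that, on $H^{1/2}(\R^3)$,
\[
|v|\leq CT,\qquad T+v\geq\varepsilon_0T-C.
\]
\end{condition}

\begin{condition}\textbf{(Sub)} Condition (Form) holds with some $\varepsilon_0>0$.
\end{condition}

\begin{condition}\textbf{(Loc)} There is a connected open set $\Omega\subset\R^3$, with $|\R^3\setminus\Omega|=0$, on which $v$ is locally bounded.
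\end{condition}

Under (Form), we define $H(v)$ as the Friedrichs extension from $C_c^\infty$. By Kato's inequality \eqref{kato}, its form domain $Q$ contains $H^{1/2}(\R^{3N})$. Under (Sub), the two spaces are equal. The operator commutes with permutations of the electrons. A \emph{ground state} is a minimizer of its form among normalized antisymmetric functions. It is an eigenfunction of $H(v)$.

The main example is a molecule with distinct nuclei $R_1,\dots,R_M$ in an external field:
\begin{equation}\label{mol}
v(x)=-\sum_{k=1}^M\frac{Z_k\alpha}{|x-R_k|}+v_0(x).
\end{equation}
By \eqref{kato}, \eqref{ims} and Sobolev's inequality, (Sub) holds if all $Z_k\alpha<2/\pi$ and $v_0\in L^3+L^\infty$, and (Form) holds if all $Z_k\alpha\leq2/\pi$ and $v_0\in L^\infty$. Condition (Loc) holds, for instance, whenever $v_0$ is locally bounded. No continuity is required.

For $\psi\in\cH$, $1\le k\le N$ and $\mathbf x\in\R^{3k}$, we regard $\psi(\mathbf x)$ as a vector in the Hilbert space of the remaining positions and of all spins. We write $|\cdot|$ for the norm of this space. The \emph{reduced density matrices} and \emph{densities} are
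\[
\gamma^{(k)}(\mathbf x,\mathbf x'):=\frac{N!}{(N-k)!}\langle\psi(\mathbf x'),\psi(\mathbf x)\rangle,\qquad
\rho^{(k)}(\mathbf x):=\frac{N!}{(N-k)!}|\psi(\mathbf x)|^2.
\]
We set $\gamma:=\gamma^{(1)}$ and $\rho:=\rho^{(1)}$.

\subsection{New results}

\subsubsection{Analyticity and unique continuation}

For an open set $\Omega\subset\R^3$, we denote by $\Omega_k$ the set of $k$-tuples of pairwise distinct points of $\Omega$.

\begin{theorem}[Analyticity]\label{thm:ana}
Assume (Form), and that $v$ is real analytic on an open set $\Omega$. Let $\psi$ be any eigenfunction of $H(v)$. Then $\psi$ is real analytic on $\Omega_N$ and, for all $k$, $\rho^{(k)}$ is real analytic on $\Omega_k$ and $\gamma^{(k)}$ is real analytic on $\Omega_{2k}$. If $\Omega$ is connected and $|\R^3\setminus\Omega|=0$, then $\psi\neq0$ almost everywhere.
\end{theorem}

In particular, for \eqref{mol} with $v_0=0$ and all $Z_k\alpha\leq2/\pi$, the density is real analytic on $\R^3\setminus\{R_1,\dots,R_M\}$. The eigenvalue may be embedded in the essential spectrum. For potentials without any smoothness, we have the following result.

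\begin{theorem}[Unique continuation for the density matrix]\label{thm:ucp}
Assume (Sub) and (Loc), and let $\psi$ be an antisymmetric eigenfunction of $H(v)$.
\begin{itemize}
\item[(a)] For every $x_0\in\Omega$ there is $C$ such that, for all small $r$,
\begin{equation}\label{doubling}
0<\int_{B_{2r}(x_0)}\rho\leq C\int_{B_r(x_0)}\rho.
\end{equation}
In particular, $\rho$ does not vanish to infinite order at $x_0$.
\item[(b)] If $\Sigma\subset\R^3$ is measurable and $\gamma=0$ almost everywhere on $\Sigma\times\Sigma^c$, then $\Sigma$ or $\Sigma^c$ has measure zero. In particular, $\rho>0$ almost everywhere.
\end{itemize}
\end{theorem}

\subsubsection{The main theorem}

\begin{theorem}[Semirelativistic Hohenberg--Kohn theorem]\label{thm:HK}
Let $v_1$ and $v_2$ satisfy (Sub), and let $v_1$ satisfy (Loc). Assume that $H(v_1)$ and $H(v_2)$ have ground states with the same density, and with energies $E_1$ and $E_2$. Then
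\[
v_1-v_2=\frac{E_1-E_2}N\quad\text{almost everywhere.}
\]
\end{theorem}

\begin{remark}
The ground states may be degenerate, and $v_2$ need not satisfy (Loc). For example, a ground state density of a subcritical molecule determines its potential among all potentials satisfying (Sub). We do not know whether (Loc) can be dropped for $v_1$ as well. We also do not prove that $\psi\neq0$ almost everywhere when $v$ is not analytic. Theorem~\ref{thm:ucp}(b) makes this unnecessary.
\end{remark}

\subsection{Sketch of the proof of Theorem~\ref{thm:HK}}

We prove Theorems~\ref{thm:ucp} and~\ref{thm:HK} here, except for Proposition~\ref{prop:blow} below. We write $\cK$ for the Hilbert space in which $\psi(x)$, $x\in\R^3$, takes its values.

\subsubsection*{\bf Step 1. Reduction to Theorem~\ref{thm:ucp}(b)}

Let $\psi$ be the ground state of $H(v_1)$ and $\rho$ the common density. As in \cite{HK}, the variational principle gives
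\[
E_2\leq\langle\psi,H(v_2)\psi\rangle=E_1+\int(v_2-v_1)\rho,
\]
and the same inequality with the indices exchanged. Both are therefore equalities, and $\psi$ is also a ground state of $H(v_2)$. Let $u:=v_1-v_2-(E_1-E_2)/N$. Subtracting the two eigenvalue equations, we find that
\begin{equation}\label{usum}
\big(u(x_1)+\dots+u(x_N)\big)\psi=0\quad\text{almost everywhere.}
\end{equation}
For almost every $x$, the function $\psi(x)$ thus vanishes outside $\{\sum_{j\geq2}u(x_j)=-u(x)\}$. Hence $\gamma(x,x')=0$ for almost all $(x,x')$ with $u(x)\neq u(x')$. This observation, that $\gamma$ commutes with $u$, is known; see \emph{e.g.} \cite{CD}.

By Theorem~\ref{thm:ucp}(b), each set $\{u\leq s\}$, $s\in\R$, has zero or full measure. So $u$ is constant, and $u=0$ by \eqref{usum}. It remains to prove Theorem~\ref{thm:ucp}.

\subsubsection*{\bf Step 2. The state near one point}

\begin{proposition}[Blow-up]\label{prop:blow}
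Assume (Sub), and that $v$ is bounded near $x_0$. Let $\psi$ be an antisymmetric eigenfunction of $H(v)$. Then \eqref{doubling} holds.

Moreover, let $P$ be an orthogonal projection on $\cK$ and let $r_k\to0^+$. After passing to a subsequence, there are vectors $\xi_k$, all in $\operatorname{Ran}P$ or all in $\operatorname{Ker}P$, such that the functions
\[
x\mapsto\langle\xi_k,\psi(x_0+r_kx)\rangle
\]
converge in $L^2(B_1)$ to a real analytic function which is not identically zero.
\end{proposition}

This is proven in Section~\ref{sec:mono}. It contains Theorem~\ref{thm:ucp}(a).

\subsubsection*{\bf Step 3. Proof of Theorem~\ref{thm:ucp}(b)}

Suppose that $\Sigma$ and $\Sigma^c$ both have positive measure. Let $P$ be the orthogonal projection on the closure of $\{\int_\Sigma g(x)\psi(x)\dd x:g\in L^2(\R^3)\}$. Since $\cK$ is separable and $\gamma$ vanishes on $\Sigma\times\Sigma^c$, we have
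\begin{equation}\label{Ppsi}
P\psi(x)=\mathbf 1_\Sigma(x)\psi(x)\quad\text{for almost every }x.
\end{equation}

As $\Omega$ is connected and of full measure, it contains an open ball in which both $\Sigma$ and $\Sigma^c$ have positive measure. Any such ball contains a closed ball, of at most half the radius, in which $\Sigma$ occupies exactly half of the volume. To see this, move a small ball along the segment joining a density point of $\Sigma$ to one of $\Sigma^c$. Iterating, we obtain nested closed balls which shrink to a point $x_0\in\Omega$. If $r_k$ are their diameters, then $\Sigma$ and $\Sigma^c$ each occupy at least $1/16$ of $B_{r_k}(x_0)$.

We apply Proposition~\ref{prop:blow}. By \eqref{Ppsi}, each of the functions it provides vanishes on a subset of $B_1$ of measure at least $|B_1|/16$. Their limit is analytic and nontrivial, hence nonzero almost everywhere. This contradicts the convergence in $L^2(B_1)$. The last assertion of (b) follows by taking $\Sigma=\{\rho>0\}$. \qed

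\section{Proof of Theorem~\ref{thm:ana}}\label{sec:ana}

We assume (Form) and write $H=H(v)$. Until Subsection~\ref{sub:vec}, $\Omega$ is any open set on which $v$ is locally bounded. We choose $c_0$ with $T+v+c_0\geq0$, and set $c:=Nc_0+1$ and $\|\varphi\|_Q^2:=\langle\varphi,(H+c)\varphi\rangle$. Then $Q\subset\cH\subset Q^*$, and $H+c$ is an isometry from $Q$ onto $Q^*$.

\subsection{The deformed Hamiltonian}

Let $y_1,\dots,y_p\in C_c^\infty(\Omega;\R^3)$ and let $K$ be the union of their supports. For small $a\in\C^p$ we set
\[
m_a(x):=x+\sum_la_ly_l(x),\qquad J_a:=\det Dm_a.
\]
For small real $a$, $m_a$ is a diffeomorphism of $\R^3$ with $m_a(K)=K$. It defines the unitary operators
\[
u_af:=J_a^{1/2}\,f\circ m_a,\qquad U_a:=u_a^{\otimes N}.
\]

Fix $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $K$. Applying \eqref{ims} to $\zeta/2$ and $(1-\zeta^2/4)^{1/2}$ gives $T+v+c_0\geq\frac14\zeta T\zeta-C$. Since $W\geq0$, it follows that
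\begin{equation}\label{local}
\|\varphi\|^2+\langle\varphi,W\varphi\rangle+\sum_j\|T_j^{1/2}\zeta(x_j)\varphi\|^2\leq C\|\varphi\|_Q^2.
\end{equation}

The next lemma is a holomorphic version of the smoothness established in \cite[Section~3]{AOZ}. It only uses the kinetic energy near $K$, which allows us to include critical charges.

\begin{lemma}\label{lem:holo}
Let $H_0:=\sum_jT_j+W$. The form $U_aH_0U_a^{-1}-H_0$, defined on $C_c^\infty$ for small real $a$, extends to a holomorphic function near $0\in\C^p$ with values in $\cB(Q,Q^*)$.
\end{lemma}

\begin{proof}
Let $r:=|x-x'|$. We have $m_a(x)-m_a(x')=x-x'+b$ with $|b|\leq C|a|\min(r,1)$. Thus, for small complex $a$,
\[
r_a(x,x'):=r\Big(1+\frac{2(x-x')\cdot b+b\cdot b}{r^2}\Big)^{1/2}
\quad\text{satisfies}\quad|r_a-r|\leq\tfrac12\min(r,1).
\]
This function is holomorphic in $a$ and equals $|m_a(x)-m_a(x')|$ for real $a$. Hence $U_aWU_a^{-1}$ extends to $\sum_{i<j}\alpha/r_a(x_i,x_j)$, whose modulus is at most $2W$.

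For the kinetic energy, let $\delta_af(x,x'):=J_a(x')^{1/2}f(x)-J_a(x)^{1/2}f(x')$. By \eqref{kernel} and a change of variables, for real $a$,
\[
\langle f,u_a(T-1)u_a^{-1}g\rangle=\iint\delta_a(\bar f)\,\delta_a(g)\,k(r_a)\dd x\dd x'.
\]
The integrand is holomorphic in $a$. It does not depend on $a$ outside $\mathcal M:=\{x\in K\}\cup\{x'\in K\}$. By \eqref{bessel} we have $|k(r_a)|\leq Ck(r)$, and clearly
\[
|\delta_af|\leq C|f(x)-f(x')|+C\min(r,1)|f(x)|.
\]
If $(x,x')\in\mathcal M$ and $r$ is small, then $\zeta(x)=\zeta(x')=1$. Since $\min(r,1)^2k(r)$ is integrable on $\R^3$, we conclude that
\[
\iint_{\mathcal M}\sup_a|\delta_af|^2\,k(r)\dd x\dd x'\leq C\big(\|T^{1/2}\zeta f\|^2+\|f\|^2\big).
\]
We apply this in each variable $x_j$ and integrate over the other variables. By \eqref{local}, the extended forms are uniformly bounded on $Q$. Their matrix elements on the dense subspace $C_c^\infty$ are holomorphic by dominated convergence. This implies holomorphy in norm.
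\end{proof}

\begin{lemma}\label{lem:gen}
For small real $a$, the operators $U_a$ are uniformly bounded and strongly continuous on $Q$. There are holomorphic functions $G_1,\dots,G_p$ near $0\in\C^p$, with values in $\cB(Q,Q^*)$, such that for small real $a$ and all $\varphi\in Q$,
\begin{equation}\label{duhamel}
U_a\varphi=\varphi+\int_0^1\sum_la_lG_l(sa)U_{sa}\varphi\dd s.
\end{equation}
In particular, $\|U_a^{\pm1}-1\|_{\cB(Q,Q^*)}\leq C|a|$.
\end{lemma}

\begin{proof}
The function $v\circ m_a-v$ is bounded uniformly in $a$. By Lemma~\ref{lem:holo}, for $\varphi\in C_c^\infty$ and $a$ small,
\[
\|\varphi\|_Q^2=\langle U_a\varphi,U_a(H+c)U_a^{-1}\,U_a\varphi\rangle\geq\tfrac12\|U_a\varphi\|_Q^2-C\|\varphi\|^2.
\]
This gives the uniform bound. Strong continuity follows by density.

For smooth $f$, the chain rule gives $\partial_{a_l}u_af=g_l(a)u_af$, where
\[
g_l(a):=b_l\cdot\nabla+\frac{\partial_{a_l}J_a-b_l\cdot\nabla J_a}{2J_a},\qquad b_l:=(Dm_a)^{-1}y_l.
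\]
The coefficients are smooth, supported in $K$ and holomorphic in $a$. So $g_l=\zeta g_l\zeta$ is holomorphic with values in $\cB(H^{1/2},H^{-1/2})$. Let $G_l$ be the sum of $g_l$ over the $N$ electrons. By \eqref{local}, it is holomorphic with values in $\cB(Q,Q^*)$. Formula \eqref{duhamel} holds on $C_c^\infty$ and extends to $Q$ by density. It gives the last bound for $U_a$. The bound for $U_a^{-1}=U_a^*$ follows by duality.
\end{proof}

\subsection{Analyticity along the deformations}\label{sub:vec}

We now assume that $v$ is real analytic on $\Omega$. The following argument is a version, for quadratic forms, of Nelson's analytic domination \cite{Ne}. It works because the generators $G_l$ have the same order as $H$.

\begin{proposition}\label{prop:vec}
If $H\psi=E\psi$, then $a\mapsto\psi_a:=U_a\psi$ extends to a holomorphic function near $0\in\C^p$ with values in $Q$.
\end{proposition}

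\begin{proof}
The potential $v$ extends holomorphically to a complex neighborhood of $K$. So $a\mapsto v\circ m_a-v$, which vanishes outside $K$, is holomorphic with values in $L^\infty$. By Lemma~\ref{lem:holo}, $H_a:=U_aHU_a^{-1}$ extends holomorphically with values in $\cB(Q,Q^*)$. Therefore $(H_a+c)^{-1}$ exists for small $a$ and is holomorphic with values in $\cB(Q^*,Q)$. For real $a$, the eigenvalue equation reads
\begin{equation}\label{res}
\psi_a=(E+c)(H_a+c)^{-1}\psi_a.
\end{equation}
Inserting this in \eqref{duhamel}, we see that $z(s):=\psi_{sa}$ solves, in $Q^*$,
\[
z'(s)=(E+c)\sum_la_lG_l(sa)(H_{sa}+c)^{-1}z(s),\qquad z(0)=\psi.
\]
The coefficient of this linear equation is a uniformly bounded operator on $Q^*$, holomorphic in $a$. The Dyson series thus defines a holomorphic extension of $a\mapsto z(1)=\psi_a$ with values in $Q^*$. By \eqref{res}, it is holomorphic with values in $Q$.
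\end{proof}

\subsection{End of the proof}

We use the following elementary fact. Let $F$ be locally integrable and $\mathcal O$ open and bounded. If $a\mapsto F(\cdot+a)\in L^1(\mathcal O)$ is real analytic at $a=0$, then $F$ is real analytic on $\mathcal O$. Indeed, the Taylor coefficients are the distributions $\partial^\beta F/\beta!$. Hence $\|\partial^\beta F\|_{L^1(\mathcal O)}\leq C^{|\beta|+1}\beta!$, and Sobolev's embedding turns this into local pointwise bounds of the same form.

Let $(z_1,\dots,z_k)\in\Omega_k$. Choose $\chi_l\in C_c^\infty(\Omega)$ with disjoint supports and equal to $1$ on $B_\delta(z_l)$, and take
\[
m_a(x)=x+\sum_{l=1}^k\chi_l(x)a_l,\qquad a\in\R^{3k}.
\]
On $B_\delta(z_l)$, this is the translation by $a_l$. For $\mathbf x\in\mathcal O:=\prod_lB_\delta(z_l)$ we therefore have
\begin{equation}\label{transl}
\psi_a(\mathbf x)=u_a^{\otimes(N-k)}\psi(\mathbf x+a).
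\end{equation}
For $k=N$, Proposition~\ref{prop:vec} and the fact above give the analyticity of $\psi$. For general $k$, unitarity gives $|\psi(\mathbf x+a)|^2=\langle\psi_{\bar a}(\mathbf x),\psi_a(\mathbf x)\rangle$ for real $a$, as in \cite{Je,JN}. The right-hand side is holomorphic in $a$ with values in $L^1(\mathcal O)$, so $\rho^{(k)}$ is analytic.

For $\gamma^{(k)}$, we translate $2k$ disjoint balls by $(a,a')\in\R^{6k}$. Formula \eqref{transl} then holds for both groups of $k$ balls with the same unitary operator. Hence
\[
\langle\psi(\mathbf x'+a'),\psi(\mathbf x+a)\rangle=\langle\psi_{(a,a')}(\mathbf x'),\psi_{(a,a')}(\mathbf x)\rangle,
\]
and we conclude in the same way.

Finally, $\Omega_N$ is obtained from $\Omega^N$ by removing finitely many subspaces of codimension three. It is thus connected if $\Omega$ is. Since a nontrivial analytic function on a connected open set is nonzero almost everywhere, the last assertion follows. \qed

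\section{Proof of Proposition~\ref{prop:blow}: A monotonicity formula for interacting electrons}\label{sec:mono}

We assume (Sub), so that $Q=H^{1/2}(\R^{3N})$. Let $H\psi=E\psi$ with $\psi$ antisymmetric and normalized. We take $x_0=0$ and fix $r_0\leq1$ such that $v$ is bounded on $B_{r_0}$.

We single out the first electron. On $\cK$, let $A$ be the Hamiltonian of the electrons $2,\dots,N$ plus a constant $c_1$, chosen so that $A\geq1+\varepsilon_0\sum_{j\geq2}T_j$. With $x=x_1$,
\[
H-E=T_1+A+W_x+q(x),\qquad W_x:=\sum_{j\geq2}\frac\alpha{|x-x_j|},\qquad q:=v-E-c_1.
\]
By \eqref{kato}, $0\leq W_x\leq CA$ uniformly in $x$. We introduce the integrable functions
\[
n(x):=|\psi(x)|^2=\frac{\rho(x)}N,\qquad\mu(x):=\langle\psi(x),(A+W_x)\psi(x)\rangle.
\]
Then $n\leq|A^{1/2}\psi|^2\leq\mu$ and, for almost every $x\in B_{r_0}$,
\begin{equation}\label{robin}
|\langle\xi,(A+W_x+q(x))\psi(x)\rangle|\leq C|A^{1/2}\xi|\,\mu(x)^{1/2}.
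\end{equation}

Points of $\R^4$ are written $X=(x,t)$, and $\R^3$ is identified with $\{t=0\}$. We denote by $\int_+$ the integral over $\R^4_+=\{t>0\}$, and by $B_r^+(z)\subset\R^4_+$ the open half-ball centered at $z\in\R^3$. We extend $\psi$ in the first variable only:
\[
\Psi(\cdot,t):=e^{-tT}\psi,\qquad\Psi\in H^1(\R^4_+;\cK),\qquad\Delta\Psi=\Psi.
\]
By \eqref{ext}, the eigenvalue equation becomes
\begin{equation}\label{weak}
\langle\Phi,\Psi\rangle_{H^1}+\int\langle\varphi,(A+W_x+q)\psi\rangle\dd x=0
\end{equation}
for all $\Phi\in H^1(\R^4_+;\cK)$ whose trace $\varphi$ satisfies $A^{1/2}\varphi\in L^2$.

\subsection{The gradient of the density}

We cannot differentiate $v$, so we shall differentiate $n$ instead. The point of the next lemma is that $\nabla n$ is controlled by the local energy.

\begin{lemma}\label{lem:grad}
We have $n\in W^{1,1}_{\rm loc}(B_{r_0})$. There is $C$ such that, whenever $B_{2d}(z)\subset B_{r_0}$,
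\[
\int_{B_d(z)}\Big(|\nabla n|+\frac nd\Big)\leq C\int_{B_{2d}(z)}\mu+C\int_{B_{2d}^+(z)}\Big(|\nabla\Psi|^2+\frac{|\Psi|^2}{d^2}\Big).
\]
\end{lemma}

\begin{proof}
We omit the center $z$. The bound on $n/d$ is the trace inequality. Let
\[
g:=\mathbf 1_{B_{2d}}A^{-1/2}(A+W_x+q)\psi,\qquad\Psi_1:=-T^{-1}e^{-tT}g,\qquad\Psi_2:=A^{-1/2}\Psi-\Psi_1.
\]
By \eqref{robin}, $\|g\|_{L^2}^2\leq C\int_{B_{2d}}\mu$. Sobolev's inequality gives $\|\Psi_1(\cdot,t)\|_{L^6}\leq C\|g\|_{L^2}$ for all $t$, and therefore $\|\Psi_1\|_{L^2(B_{2d}^+)}\leq Cd^{3/2}\|g\|_{L^2}$.

Let $\Phi$ vanish near the spherical part of $\partial B_{2d}^+$ and outside $B_{2d}^+$. Testing \eqref{weak} with $A^{-1/2}\Phi$ and using \eqref{ext} for $\Psi_1$, we find $\langle\Phi,\Psi_2\rangle_{H^1}=0$. The even reflection of $\Psi_2$ thus solves $\Delta\Psi_2=\Psi_2$ in the full ball of radius $2d$. By \eqref{mean},
\[
\nabla_x\Psi_2(x,0)=\int_{B_{2d}^+}L(x,X)\Psi_2(X)\dd X,\qquad x\in B_d,
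\]
with a kernel $L$ with values in $\R^3$ and $|L|\leq Cd^{-5}$. Hence $A^{-1/2}\psi\in H^1(B_d;\cK)$, and its gradient is $A^{-1/2}F_0+F_1$, where
\[
F_0:=\int_{B_{2d}^+}L\Psi,\qquad F_1:=-\nabla T^{-1}g-\int_{B_{2d}^+}L\Psi_1.
\]
The bounds above give
\[
\|F_0\|_{L^2(B_d)}^2\leq Cd^{-3}\int_{B_{2d}^+}|\Psi|^2,\qquad\|F_1\|_{L^2(B_d)}^2\leq C\int_{B_{2d}}\mu.
\]
With $\Pi:=\mathbf 1(A\leq\Lambda)$, we have $\Pi\psi\in H^1(B_d;\cK)$ and
\[
\nabla|\Pi\psi|^2=2\Re\langle\Pi\psi,F_0\rangle+2\Re\langle\Pi A^{1/2}\psi,F_1\rangle.
\]
As $\Lambda\to\infty$, the right-hand side converges in $L^1(B_d)$ and $|\Pi\psi|^2\to n$ in $L^1$. Thus $|\nabla n|\leq n/d+d|F_0|^2+\mu+|F_1|^2$, which proves the lemma.
\end{proof}

\subsection{A local virial identity}

Dilating only the first electron would produce the singularity $|x_1-x_j|^{-2}$, which is not controlled by the energy and has no sign. As in \cite{AOZ}, we deform all electrons and differentiate an upper bound for the energy.

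\begin{lemma}\label{lem:vir}
Let $\phi\in C_c^1(\{|X|<r_0\})$ be real, $Y(X):=\phi(X)X$ and $y(x):=\phi(x,0)x$. Then
\begin{multline}\label{vir}
\int_+\Big[(|\nabla\Psi|^2+|\Psi|^2)\Div Y-2\sum_{i,j}\partial_iY_j\Re\langle\partial_i\Psi,\partial_j\Psi\rangle\Big]+\int(\mu\Div y-q\,y\cdot\nabla n)\\
=\cI:=\frac{\alpha(N-1)}2\int_{\R^{3N}}\frac{(y(x_1)-y(x_2))\cdot(x_1-x_2)}{|x_1-x_2|^3}|\psi|^2.
\end{multline}
If $\phi$ is a nonincreasing function of $|X|$, then
\begin{equation}\label{sign}
\cI\leq\frac12\int\phi\,\mu.
\end{equation}
\end{lemma}

\begin{proof}
By approximation in $C^1$, we may assume in \eqref{vir} that $\phi$ is smooth. We use Section~\ref{sec:ana} with $\Omega=B_{r_0}$ and $m_s=\mathrm{id}+sy$, and set $\psi^s:=U_s^{-1}\psi$. By antisymmetry,
\begin{equation}\label{energy}
\frac{\langle\psi^s,H\psi^s\rangle}N=\langle f_s,Tf_s\rangle+\int v\,n_s+\frac{\alpha(N-1)}2\int\frac{|\psi|^2}{|m_s(x_1)-m_s(x_2)|}.
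\end{equation}
Here $f_s:=(J_s^{-1/2}\psi)\circ m_s^{-1}$ is deformed in the first variable only, and $n_s:=|f_s|^2=(n/J_s)\circ m_s^{-1}$. In the first two terms, the unitary operator acting on the other electrons has dropped out.

For small $s$, $\mathrm{id}+sY$ is a diffeomorphism of the half-space. We regard $J_s$ as independent of $t$. Then $f_s$ is the trace of
\[
\Psi^s:=(J_s^{-1/2}\Psi)\circ(\mathrm{id}+sY)^{-1}.
\]
Let $\cE(s)$ be the right-hand side of \eqref{energy} with $\langle f_s,Tf_s\rangle$ replaced by $\|\Psi^s\|_{H^1}^2$. By \eqref{ext}, $N\cE(s)\geq\langle\psi^s,H\psi^s\rangle$ and $N\cE(0)=E$. The spectral theorem gives $H-E\geq-(E+c)^2(H+c)^{-1}$. With Lemma~\ref{lem:gen}, we obtain
\[
N\cE(s)-E\geq\langle\psi^s-\psi,(H-E)(\psi^s-\psi)\rangle\geq-(E+c)^2\|\psi^s-\psi\|_{Q^*}^2\geq-Cs^2.
\]
Therefore $\cE'(0)=0$, provided that this derivative exists. We now compute it.

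After a change of variables, $\|\Psi^s\|_{H^1}^2$ is a smooth function of $s$. Its derivative at $0$ is the first integral in \eqref{vir} plus the contribution of the factor $J_s^{-1/2}$. By \eqref{weak}, this contribution is
\[
-\Re\langle(\Div y)\Psi,\Psi\rangle_{H^1}=\int(\mu+qn)\Div y.
\]
Next, $n_s=n$ outside the support of $y$, and $(n_s-n)/s\to-\Div(ny)$ in $L^1$ by Lemma~\ref{lem:grad}. As $v$ is bounded on that support, the second term of \eqref{energy} has derivative $-\int v\Div(ny)=-\int q\Div(ny)$. The third term has derivative $-\cI$ by dominated convergence, since $y$ is Lipschitz. Adding these terms gives \eqref{vir}.

To prove \eqref{sign}, we write
\[
(y(x_1)-y(x_2))\cdot(x_1-x_2)=\frac{\phi(x_1)+\phi(x_2)}2|x_1-x_2|^2+\frac{\phi(x_1)-\phi(x_2)}2\big(|x_1|^2-|x_2|^2\big).
\]
The last term is nonpositive. By the symmetry of $|\psi|^2$, and since $\phi\geq0$, it follows that $\cI\leq\frac12\int\phi\langle\psi,W_x\psi\rangle\leq\frac12\int\phi\mu$.
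\end{proof}

\subsection{The frequency function}

We use a frequency function with polynomial weights, as in \cite{Ku}. For $0<r<r_0$, let $\sigma:=(r^2-|X|^2)_+$ and
\begin{gather*}
S(r):=\int_+\sigma|\Psi|^2,\qquad I(r):=\int_+\sigma^2(|\nabla\Psi|^2+|\Psi|^2)+\int\sigma^2(\mu+qn),\\
\cN(r):=\frac{I(r)}{4S(r)},\qquad h(r):=\frac{S(r)}{r^6}=\int_{B_1^+}(1-|X|^2)|\Psi(rX)|^2\dd X.
\end{gather*}
The functions $S$ and $I$ are $C^1$. Moreover $S>0$, because $\Psi$ is real analytic and nontrivial in $\R^4_+$.

\begin{proposition}\label{prop:freq}
There is $\kappa\in[0,\infty)$ such that, as $r\to0$,
\begin{gather}
rh'(r)/h(r)\to2\kappa,\label{f1}\\
r^{-2}\int_{B_r^+}|\nabla\Psi|^2+r^{-4}\int_{B_r^+}|\Psi|^2+r^{-3}\int_{B_r}n=O(h(r)),\label{f2}\\
r^{-2}\int_{B_r}\mu=o(h(r)).\label{f3}
\end{gather}
\end{proposition}

\begin{proof}
Testing \eqref{weak} with $\sigma^2\Psi$, we find
\begin{equation}\label{I}
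I=4\Re\int_+\sigma\langle\Psi,X\cdot\nabla\Psi\rangle,\qquad\text{hence}\qquad I^2\leq16\,S\int_+\sigma|X\cdot\nabla\Psi|^2.
\end{equation}
The field $\sigma X$ is tangent to $\{t=0\}$, and $\Div(\sigma X)=6\sigma-2r^2$ in $B_r^+$. An integration by parts in \eqref{I} thus gives
\begin{equation}\label{S}
rS'=2r^2\int_{B_r^+}|\Psi|^2=6S+\tfrac12I,\qquad\text{that is,}\qquad rh'=2\cN h.
\end{equation}

To control the terms containing $q$, we set
\[
D(r):=\int_+\sigma^2|\nabla\Psi|^2+\int\sigma^2\mu+r^2\int_{B_r^+}|\Psi|^2.
\]
Take a Whitney covering of $B_r$ by balls $B_{d_i}(z_i)$, $d_i=(r-|z_i|)/4$, whose doubles have bounded overlap. On $B_{2d_i}^+(z_i)$, $\sigma$ is comparable to $rd_i$. Multiplying the estimate of Lemma~\ref{lem:grad} by $r^2d_i^2$ and summing, we obtain
\begin{equation}\label{whit}
\int\sigma^2|\nabla n|+r\int\sigma n\leq CD.
\end{equation}
In particular $|\int\sigma^2qn|\leq CrD$. Hence $I\geq-CrD$ and, by \eqref{S}, $D\leq3S+\frac54I+CrD$. For small $r$ this yields
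\begin{equation}\label{D}
0<D\leq10(1+\cN)S,\qquad\cN\geq-Cr(1+\cN).
\end{equation}

We now apply Lemma~\ref{lem:vir} with $\phi=\sigma^2$. We have
\[
\Div Y=8\sigma^2-r\partial_r\sigma^2,\qquad\Div y=7\sigma^2-r\partial_r\sigma^2,\qquad\partial_iY_j=\sigma^2\delta_{ij}-4\sigma X_iX_j,
\]
where $r\partial_r\sigma^2=4r^2\sigma$. So \eqref{vir} becomes
\begin{multline*}
rI'=6I+8\int_+\sigma|X\cdot\nabla\Psi|^2+2\int_+\sigma^2|\Psi|^2+\int\sigma^2\mu-\cI\\
+\int q\big[(4r^2\sigma-6\sigma^2)n-\sigma^2x\cdot\nabla n\big].
\end{multline*}
By \eqref{I}, \eqref{sign} and \eqref{whit},
\[
rI'\geq6I+\frac{I^2}{2S}+\frac12\int\sigma^2\mu-CrD.
\]
By \eqref{S}, the first two terms on the right add up to $rIS'/S$. Together with \eqref{D}, this gives the monotonicity formula
\begin{equation}\label{monot}
\cN'(r)\geq\frac1{8rS(r)}\int\sigma^2\mu-C\big(1+\cN(r)\big).
\end{equation}

The positive function $e^{Cr}(1+\cN)$ is therefore nondecreasing for small $r$. So $\cN$ has a finite limit $\kappa$ at $0$, and $\kappa\geq0$ by \eqref{D}. This proves \eqref{f1}. In particular, $h(r')$ is comparable to $h(r)$ for $r\leq r'\leq3r$. Estimate \eqref{f2} now follows from \eqref{whit} and \eqref{D} at radius $2r$.

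Finally, the first term on the right of \eqref{monot} is integrable at $0$. Its integral over $[2r,3r]$ thus tends to zero. That integral is at least a positive constant times $r^{-2}h(r)^{-1}\int_{B_r}\mu$, which proves \eqref{f3}.
\end{proof}

\subsection{High energies of the other electrons}

Estimate \eqref{f3} says that the coupling to the other electrons carries a vanishing share of the local energy. It gives a Neumann condition for the blow-up limit only on the spectral subspace $\{A\leq1/r\}$. We show that the rest of $\Psi$ is negligible. The proof subtracts a Taylor polynomial from the Poisson kernel, in the manner of Bers \cite{Be}.

\begin{lemma}\label{lem:high}
For every $X\in B_1^+$, we have $|\mathbf 1(A>1/r)\Psi(rX)|=o(h(r)^{1/2})$ as $r\to0$.
\end{lemma}

\begin{proof}
Choose $\theta\in\{\frac14,\frac12\}$ such that $\kappa-\theta$ is not an integer, and let $\ell\geq-1$ be the integer part of $\kappa-\theta$. Set
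\[
f:=A^\theta\psi\in L^2(\R^3;\cK),\qquad\omega(r):=r^{-\theta}h(r)^{1/2}.
\]
Since $|f|\leq\mu^\theta n^{1/2-\theta}$, H\"older's inequality, \eqref{f2} and \eqref{f3} give
\begin{equation}\label{fsmall}
r^{-3}\int_{B_r}|f|=o(\omega(r)).
\end{equation}
By \eqref{f1}, there are $\eta,r_1>0$ such that
\begin{equation}\label{omega}
(r'/r)^{\ell+\eta}\leq\omega(r')/\omega(r)\leq(r'/r)^{\ell+1-\eta}\qquad\text{for }0<r\leq r'\leq r_1.
\end{equation}
In particular, $\omega(r)=o(r^\ell)$ and $r^{\ell+1}=o(\omega(r))$. We claim that
\begin{equation}\label{dyadic}
r^\ell\int_{|z|<2r}\frac{|f(z)|}{|z|^{3+\ell}}\dd z+r^{\ell+1}\int_{|z|>2r}\frac{|f(z)|}{|z|^{4+\ell}}\dd z=o(\omega(r)).
\end{equation}
Indeed, the region $|z|>r_1/2$ contributes $O(r^{\ell+1})$, because $f\in L^2$. By \eqref{fsmall} and \eqref{omega}, each shell $2^{j-1}r<|z|<2^jr\leq r_1$, $j\in\mathbb Z$, contributes at most $2^{-\eta|j|}\epsilon(2^jr)\omega(r)$, where $\epsilon$ is a bounded function tending to $0$ at $0$. Summing over $j$ proves \eqref{dyadic}.

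By \eqref{poisson}, $A^\theta\Psi(X)=\int\mathfrak p(X-z)f(z)\dd z$. We define the $\cK$-valued polynomial
\[
\pi(X):=\sum_{|\beta|\leq\ell}\frac{X^\beta}{\beta!}\int(\partial^\beta\mathfrak p)(-z)f(z)\dd z,
\]
with $\pi=0$ if $\ell=-1$. The integrals converge by \eqref{poisson} and \eqref{dyadic}.

Fix $X=(x,t)\in B_1^+$. For $|z|<2r$, we have $|\mathfrak p(rX-z)|\leq C(rt)^{-3}$, and the Taylor terms are bounded by $Cr^\ell|z|^{-3-\ell}$. For $|z|>2r$, the Taylor remainder is bounded by $Cr^{\ell+1}|z|^{-4-\ell}$. Thus \eqref{fsmall} and \eqref{dyadic} give
\begin{equation}\label{taylor}
A^\theta\Psi(rX)=\pi(rX)+o(\omega(r)).
\end{equation}
On the other hand, \eqref{mean} and \eqref{f2} give $\Psi(rX)=O(h(r)^{1/2})=O(\omega(r))$. Applying $A^{-\theta}$ to \eqref{taylor}, we find that $A^{-\theta}\pi(rX)=o(r^\ell)$. This is a polynomial in $r$ of degree at most $\ell$, so it vanishes. Hence $\pi(rX)=0$, and
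\[
|\mathbf 1(A>1/r)\Psi(rX)|\leq r^\theta|A^\theta\Psi(rX)|=o(h(r)^{1/2}).\qedhere
\]
\end{proof}

\subsection{End of the proof}

Let $P$ and $r_k\to0$ be given, and set $\Psi_k(X):=h(r_k)^{-1/2}\Psi(r_kX)$. By \eqref{f2}, the sequence $\Psi_k$ is bounded in $H^1(B_1^+;\cK)$, hence in $L^4$. By the definition of $h$, $\int_{B_1^+}|\Psi_k|^2\geq1$. There are therefore a compact set $\mathcal C\subset B_1^+$, a constant $\delta>0$ and points $X_k\in\mathcal C$ with $|\Psi_k(X_k)|\geq2\delta$.

Passing to a subsequence, and exchanging $P$ with $1-P$ if necessary, we may assume that $|P\Psi_k(X_k)|\geq\delta$. We define
\[
\nu_k:=\frac{P\Psi_k(X_k)}{|P\Psi_k(X_k)|},\qquad\tilde\nu_k:=\mathbf 1(A\leq1/r_k)\nu_k,\qquad
F_k:=\langle\nu_k,\Psi_k\rangle,\qquad\tilde F_k:=\langle\tilde\nu_k,\Psi_k\rangle.
\]
The scalar functions $F_k$ and $\tilde F_k$ are bounded in $H^1(B_1^+)$, and both are annihilated by $\Delta-r_k^2$ there. Along a subsequence, they converge weakly in $H^1$ and locally uniformly, and their traces converge in $L^2(B_1)$. By Lemma~\ref{lem:high}, they have the same limit $F$. Since $F_k(X_k)\geq\delta$, we have $F\not\equiv0$.

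Let $\chi\in C_c^\infty(\{|X|<1\})$ be real. We test \eqref{weak} with $\chi(X/r_k)\tilde\nu_k$. By \eqref{robin} and $|A^{1/2}\tilde\nu_k|\leq r_k^{-1/2}$,
\[
\Big|\int_+\big(\nabla\chi\cdot\nabla\tilde F_k+r_k^2\chi\tilde F_k\big)\Big|
\leq\frac C{r_k^{5/2}h(r_k)^{1/2}}\int_{B_{r_k}}\mu^{1/2}
\leq C\Big(\frac1{r_k^2h(r_k)}\int_{B_{r_k}}\mu\Big)^{1/2}.
\]
This tends to zero by \eqref{f3}. So $\int_+\nabla\chi\cdot\nabla F=0$ for all such $\chi$, and the even reflection of $F$ is harmonic in the unit ball of $\R^4$. Its restriction $F(\cdot,0)$ is real analytic. It is not identically zero, since otherwise $F$ would have vanishing Cauchy data. This proves the second assertion of Proposition~\ref{prop:blow}, with $\xi_k:=h(r_k)^{-1/2}\nu_k$.

Along the same subsequence,
\[
\frac1{r_k^3h(r_k)}\int_{B_{r_k}}n\geq\int_{B_1}|F_k(x,0)|^2\dd x\longrightarrow\int_{B_1}|F(x,0)|^2\dd x>0.
\]
As the original sequence was arbitrary, this and \eqref{f2} show that $\int_{B_r}n$ is comparable to $r^3h(r)$ for small $r$. Together with \eqref{f1}, this gives \eqref{doubling}. The proofs of Proposition~\ref{prop:blow} and of Theorems~\ref{thm:ucp} and~\ref{thm:HK} are complete. \qed

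\appendix
\section{Some known facts on the kinetic energy operator}

\subsubsection*{Kato's inequality and localization}
For every $z\in\R^3$ we have, see \cite{He},
\begin{equation}\label{kato}
|x-z|^{-1}\leq\tfrac\pi2T.
\end{equation}
If $\zeta$ is smooth and constant outside a compact set, then $[T,\zeta]$ is bounded on $L^2$; see \emph{e.g.} \cite[Lemma~A.2]{AOZ}. For finitely many real functions of this kind with $\sum_i\zeta_i^2=1$, it follows that
\begin{equation}\label{ims}
T-\sum_i\zeta_iT\zeta_i=\sum_i[T,\zeta_i]\zeta_i\quad\text{is bounded.}
\end{equation}

\subsubsection*{Integral kernels}
Let $K_2(z)=\int_0^\infty e^{-z\cosh s}\cosh(2s)\dd s$, $\Re z>0$, be the modified Bessel function. By \cite[Theorem~7.12]{LL},
\begin{equation}\label{kernel}
\langle f,(T-1)f\rangle=\iint|f(x)-f(x')|^2k(|x-x'|)\dd x\dd x',\qquad k(r):=\frac{K_2(r)}{4\pi^2r^2}.
\end{equation}
We have $|K_2(z)|\leq K_2(\Re z)$. Moreover, $K_2(r)\sim2r^{-2}$ at $0$ and $K_2(r)\sim\sqrt{\pi/(2r)}\,e^{-r}$ at infinity. Therefore
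\begin{equation}\label{bessel}
|k(z)|\leq Ck(r)\qquad\text{if }r>0\text{ and }|z-r|\leq\tfrac12\min(r,1).
\end{equation}
By \cite[Section~7.11]{LL}, $e^{-tT}$ is the convolution with $\mathfrak p(\cdot,t)$, where
\begin{equation}\label{poisson}
\mathfrak p(X):=\frac{t\,K_2(|X|)}{2\pi^2|X|^2},\qquad|\partial^\beta\mathfrak p(X)|\leq C_\beta|X|^{-3-|\beta|}\quad\text{on }\R^4\setminus\{0\}.
\end{equation}
The bound follows from $|K_2^{(j)}(r)|\leq C_jr^{-2-j}$.

\subsubsection*{Extension to the half-space}
Let $\cK$ be a Hilbert space, $f\in H^{1/2}(\R^3;\cK)$ and $F(\cdot,t):=e^{-tT}f$. Then $F\in H^1(\R^4_+;\cK)$ and $\Delta F=F$. With the norm $\|\Phi\|_{H^1}^2=\int_+(|\nabla\Phi|^2+|\Phi|^2)$, every $\Phi\in H^1(\R^4_+;\cK)$ with trace $\varphi$ satisfies
\begin{equation}\label{ext}
\langle\Phi,F\rangle_{H^1}=\langle\varphi,Tf\rangle,\qquad\langle\varphi,T\varphi\rangle\leq\|\Phi\|_{H^1}^2.
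\end{equation}
Both statements follow by taking the Fourier transform in $x$ and integrating by parts in $t$; compare \cite{CS,FF}.

\subsubsection*{Mean values}
Let $\Delta F=F$ in the ball of $\R^4$ with center $X$ and radius $d$. The mean of $F$ over the sphere of radius $s<d$ around $X$ is $b(s)F(X)$, where $b\geq1$ is the regular radial solution with $b(0)=1$. Fix a smooth radial $\chi\geq0$, supported in the unit ball and with integral $1$. Then
\begin{equation}\label{mean}
F(X)=c_d\,d^{-4}\int\chi\Big(\frac{X-X'}d\Big)F(X')\dd X',
\end{equation}
where $c_d\in(0,1]$ depends only on $d$.

\end{document}
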